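\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\qed}{\unskip\nobreak\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textsl{#2}}

\begin{document}
\title{\textbf{Positivity, Harnack inequalities and life span\\
for fast diffusion equations in the very singular range}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat three questions for the equation $\partial_tu=\Delta(u^m/m)$ with $m\le0$,
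in every dimension: local positivity, Harnack inequalities, and solvability of the
Cauchy problem. The first two were left open by Bonforte and V\'azquez. We prove a
pointwise lower bound that involves only the $\LL^1$ norm of the nonlinearity. It
follows that bounded distributional solutions are positive and smooth outside a set
of times of dimension at most $1/(1-m)$; for $m<0$ we characterize the sets that
occur. We then prove an intrinsic Harnack inequality, which is backward and averaged
in time, and show that its forward and elliptic versions are false. Finally, we find
a necessary and sufficient condition on a locally integrable initial datum for the
existence of a solution in $\RR^d$, together with the exact life span. For
logarithmic diffusion with bounded data the life span is expressed by linear
potential theory, which extends the planar formula $T=\frac1{4\pi}\int u_0$ to all
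dimensions.
\end{abstract}

\section*{\large Introduction}

This paper deals with nonnegative solutions of
\begin{equation}\label{FDE}
\partial_tu=\nabla\cdot(u^{m-1}\nabla u)=\Delta\vp(u),\qquad
\vp(u)=\begin{cases}u^m/m&\mbox{if }m<0,\\ \log u&\mbox{if }m=0,\end{cases}
\end{equation}
in dimension $d\ge1$. This is the Fast Diffusion Equation (FDE) in its very singular
range, and $m\le0$ is assumed throughout. The range differs from $0<m<1$ in that
$\vp(0)=-\infty$. A zero boundary value draws an infinite flux, and the same can
happen at infinity when the initial datum is too small.

Bonforte and V\'azquez \cite{BV} obtained local upper bounds for all $m<1$, and local
lower bounds and Harnack inequalities for $0<m<1$. They asked whether positivity
estimates or Harnack inequalities of any kind exist for $m\le0$, see
\cite[Subsection 4.1, zones (III) and (IV)]{BV}. We answer these questions. We also
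solve the global form of the positivity problem, which is to decide which data
produce a solution in the whole space, and for how long.

\subsection*{\large Precedents and problems}

\noindent{\sc Positivity.} For $m>0$ local lower bounds come from comparison with the
Dirichlet problem with zero boundary values. For $m\le0$ that problem has no solution
\cite{V1}, so the initial values in a ball give no lower bound at later times. Some
information on the size of $\vp(u)$ has to be used. For $m=0$, DiBenedetto, Gianazza
and Liao \cite{DGL} developed a local theory under the hypothesis
$\log u\in\LL^\infty_{\rm loc}(0,T;\LL^p_{\rm loc})$, $p>d+2$. The equation itself
only requires $\vp(u)\in\LL^1_{\rm loc}$ in space-time. The problem is to find how
much positivity this minimal condition implies.

\medskip
\noindent{\sc Harnack inequalities.} For $0<m\le(d-2)/d$ there are forward, elliptic
and backward inequalities, with constants that depend on a ratio of norms of $u$,
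see \cite{BV,DGV}. The constants in the inequality of \cite{DGL} depend in addition
on the above norm of $\log u$. One would like an inequality that assumes nothing
about the smallness of $u$, apart from its value at a single point.

\medskip
\noindent{\sc Existence and life span.} Integrable data produce solutions when $d=1$
and $-1<m\le0$, see \cite{ERV}. They also do when $d=2$ and $m=0$, and then the
longest time of existence is $\frac1{4\pi}\int u_0$, see \cite{DP1}. In all other
cases V\'azquez \cite{V1} proved nonexistence for such data. Daskalopoulos and del
Pino \cite{DP2,DP3} gave necessary conditions in terms of the mass of $u_0$ in large
balls, and sufficient conditions in terms of Green potentials; see also \cite{DK,V2}.
These are close to each other for radial data, but in general the position of the
mass matters as well as its growth. We know of no earlier condition that is both
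necessary and sufficient for general data in these cases.

\subsection*{\large Results and organization}

The paper has three parts.

(I) {\sl Local lower bounds.} If $\vp(u)$ is not too negative in the mean over a
cylinder, then $u\ge\frac12(T/R^2)^{1/(1-m)}$ in a smaller one
(Theorem~\ref{thm.low}). For $m<0$ we deduce that $u^m\in\LL^1_{\rm loc}$ improves to
$u^m\in\LL^1_t\LL^\infty_x$ locally (Theorem~\ref{thm.int}). We also identify the
sets of times at which a solution can vanish: for $m<0$ they are the compact null
sets whose gaps $r_j$ satisfy $\sum r_j^{1/(1-m)}<\infty$ (Theorem~\ref{thm.zero}).
Slightly weaker statements hold for $m=0$.

(II) {\sl Harnack inequalities.} The value $u(t_0,x_0)$ bounds from below a time
mean of $\inf_{B_R(x_0)}u(t)$ over the preceding intrinsic interval
(Theorem~\ref{thm.harnack}). For $m<0$ both the exponent of the mean and the
dependence of the constant on the solution are optimal.

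(III) {\sl The Cauchy problem.} We give the exact life span of every nonnegative
datum in $\LL^1_{\rm loc}(\RR^d)$, in Theorem~\ref{thm.neg} for $m<0$ and in
Proposition~\ref{prop.ell} for $m=0$. For $m=0$ and bounded data we reduce it to
linear quantities (Theorem~\ref{thm.log}).

A concluding section lists what remains open and the origin of the methods. Two
appendixes deal with the class of solutions.

\medskip
\noindent{\sc Notations.} We put
\[
s=\frac1{1-m}\in(0,1],\qquad\mbox{so that}\quad sm=s-1 .
\]
The Green function of $-\Delta$ in $D$ is $G_D$, the symbol $\fint$ is a mean value,
and suprema and infima of functions are essential ones. In the estimates of Parts I
and II the constants depend only on $m$, $d$ and the exponents $\theta$, $p$ of the
statements.

A {\sl weak solution} is a function $u$, positive a.e., with
$u,\vp(u)\in\LL^1_{\rm loc}$, that solves \eqref{FDE} in the sense of distributions.
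It is {\sl admissible} if
\begin{equation}\label{adm}
\partial_t(k-u)_+\le\Delta\big(\vp(k)-\vp(u)\big)_+\quad\mbox{in }\mathcal D',
\qquad\mbox{for every constant }k>0 .
\end{equation}
{\sl Classical solutions} are smooth and positive. By Kato's inequality they are
admissible, and so is every weak solution with $\partial_tu\in\LL^1_{\rm loc}$.
Admissibility is preserved when $u_j\to u$ and $\vp(u_j)\to\vp(u)$ in
$\LL^1_{\rm loc}$. We prove in Appendix A1 that {\sl every locally bounded weak
solution is admissible}.

For data that lie between two positive constants the equation is uniformly parabolic,
and we use the standard existence, comparison and regularity theory \cite{LSU}. All
the above notions are invariant under the scaling
\begin{equation}\label{scale}
\widehat u(t,x)=k^{-1}u\big(t_1+k^{1-m}R^2t,\;x_0+Rx\big),\qquad k,R>0,
\end{equation}
because $\vp(ka)-\vp(kb)=k^m(\vp(a)-\vp(b))$.

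\section{\large Part I. Local lower bounds}

No boundary condition and no upper bound on $u$ are assumed in this part. The basic
estimate is the following.

\begin{thm}\label{thm.low}
Let $u$ be an admissible solution in $Q=(0,T)\times B_R$ and let $k=(T/R^2)^s$. There
is $\ve_0>0$ such that
\begin{equation}\label{hyp1}
\fint_Q\big(\vp(k)-\vp(u)\big)_+\le\ve_0\,k^m
\end{equation}
implies
\begin{equation}\label{low}
u\ge\frac12\Big(\frac T{R^2}\Big)^{\frac1{1-m}}\qquad\mbox{a.e. in }(T/2,T)\times B_{R/2}.
\end{equation}
If $m=0$ and $0<\theta<1$, there is $\ve_\theta>0$ such that \eqref{low} also follows from
\begin{equation}\label{hyp2}
\fint_Q\log_+(\ell/u)\le\ve_\theta\big(1+\log(\ell/k)\big)^\theta
\qquad\mbox{for some }\ell\ge k .
\end{equation}
\end{thm}

The smallness condition disappears after an integration in time.

\begin{thm}\label{thm.int}
Let $u$ be an admissible solution in $Q=(0,T)\times B_{2R}$ and let $k=(T/R^2)^s$. Then
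\begin{align}
\fint_0^T\sup_{B_R}u^m(t)\dt&\le C\Big(\fint_Qu^m+k^m\Big)&&\mbox{if }m<0,\label{int1}\\
\fint_0^T\sup_{B_R}\log_+^\theta\frac k{u(t)}\dt&\le C\Big(\fint_Q\log_+\frac ku+1\Big)
&&\mbox{if }m=0,\quad0<\theta<1.\label{int2}
\end{align}
\end{thm}

We call $(t,x)$ a {\sl vanishing point} of $u$ if the infimum of $u$ over every
neighbourhood of $(t,x)$ is zero. Such points form a relatively closed set. The
{\sl gaps} $r_j$ of a compact set $Z\subset\RR$ are the lengths of the bounded
components of $\RR\setminus Z$.

\begin{thm}\label{thm.zero}
{\rm (i)} Let $u$ be an admissible solution in $(0,T)\times\Omega$, and let $Z$ be
the set of times of its vanishing points in a compact subset $[t_1,t_2]\times K$.
Then $Z$ has Lebesgue measure zero, and its gaps satisfy
\begin{equation}\label{gaps}
\sum_jr_j^{\frac1{1-m}}<\infty\quad\mbox{if }m<0,\qquad\quad
\sum_jr_j\,|\log r_j|^\theta<\infty\quad\mbox{if }m=0,
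\end{equation}
the latter for every $0<\theta<1$.

\noindent{\rm (ii)} Conversely, let $Z\subset(0,T)$ be a compact null set that
satisfies \eqref{gaps}, with $\theta=1$ if $m=0$. Then $Z\times B_1$ is the zero set
of a bounded continuous weak solution in $(0,T)\times B_1$.

\noindent{\rm (iii)} A locally bounded weak solution is classical outside its
vanishing points.
\end{thm}

\noindent{\bf Remarks.} (a) The set $Z$ in (i) has zero Hausdorff measure of
dimension $s$. Indeed, after the $n$ longest gaps are removed from its convex hull,
the remaining intervals cover $Z$, and the $s$-th powers of their lengths add up to
at most $\sum_{j>n}r_j^s$. By (ii), the dimension $s$ is optimal.

\noindent(b) The bound \eqref{low} has the same form as in the good range
$(d-2)_+/d<m<1$, see \cite[Theorem 1.3]{BV}. There it holds up to a time fixed by the
initial mass. Here that restriction is replaced by \eqref{hyp1}.

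\subsubsection*{\large Obstruction for unbounded weak solutions}

Theorems \ref{thm.low}--\ref{thm.zero} apply to all locally bounded weak solutions.
In the absence of \eqref{adm}, boundedness cannot be replaced by integrability of any
finite order.

\begin{prop}\label{prop.wild}
There is a weak solution in $Q=(0,1)\times(0,1)^d$, with $\vp(u)\in\LL^1(Q)$ and
$u\in\LL^p(Q)$ for all $p<\infty$, for which every point of $Q$ is a vanishing point.
\end{prop}

The proof is in Appendix A2.

\subsection{\large An estimate in the dual norm}

The usual energy inequality needs $\vp(u)\in\LL^2$. We replace it by a local $H^{-1}$
estimate, in which $\vp(u)$ enters linearly.

\begin{lem}\label{lem.dual}
Let $g,z\ge0$ be integrable in $Q=(0,1)\times B_1$, with $g\le1$ and
$\partial_tg\le\Delta z$. Let $\zeta\in C^\infty(\overline Q)$ vanish near $t=0$ and
near $|x|=1$, with $0\le\zeta\le1$, and let $A\ge1$ be a bound for
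$|\partial_t\zeta|$, $|\nabla\zeta|$ and $|\Delta\zeta|$. Put
\[
Y=\iint_{{\rm supp}\,\zeta}(g+z),\qquad E=\sup_{0<t<1}\int g\zeta\dx .
\]
Then $E\le AY$ and $\displaystyle\iint_Qgz\,\zeta^2\le C\,A\,Y\,E^{1/(2d)}$.
\end{lem}

\noindent{\sl Proof.} Assume first that $g$ and $z$ are smooth. The first bound
follows from $\frac{\rm d}{{\rm d}t}\int g\zeta\le\int(z\Delta\zeta+g\,\partial_t\zeta)$.
For the second, let $P(t)=(1-\Delta)^{-1}(g\zeta)\ge0$ in $\RR^d$. The kernel of
$(1-\Delta)^{-1}$ and its gradient belong to $\LL^{2d/(2d-1)}(\RR^d)$, and
$g\zeta\le1$. Hence
\[
P+|\nabla P|\le C\|g\zeta\|_{\LL^{2d}(\RR^d)}\le CE^{1/(2d)} .
\]
We multiply $\partial_tg\le\Delta z$ by $P\zeta$ and use $\Delta P=P-g\zeta$, to get
\[
\frac12\frac{\rm d}{{\rm d}t}\int Pg\zeta+\int gz\,\zeta^2
\le\int z\,\big(P\zeta+2\nabla P\cdot\nabla\zeta+P\Delta\zeta\big)+\int gP\,\partial_t\zeta .
\]
Since $\int Pg\zeta$ is nonnegative and vanishes at $t=0$, integration in time gives
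the claim.

In general we apply this on $(0,t_1)$, $t_1<1$, to the space-time mollifications
$g^\ve,z^\ve$. They satisfy the same inequality, and
$\int g^\ve\zeta\dx\le E+O(\ve)$. We let $\ve\to0$, using Fatou's lemma, and then
$t_1\to1$.\qed

\subsection{\large The iteration. Proof of Theorem \ref{thm.low}}

By \eqref{scale} we take $T=R=k=1$. Under hypothesis \eqref{hyp1} we set $\ell=1$ and
$\theta=1/2$. In both cases let
\[
\mu=\log\ell,\qquad Y=\iint_Q\big(\vp(\ell)-\vp(u)\big)_+ .
\]
We have to prove \eqref{low} when $Y/(1+\mu)^\theta$ is small.

\step{1}{The set where $u$ is small is thin at all times.} We claim that
\begin{equation}\label{delta}
\delta:=\sup_{1/4<t<1}\int_{B_{3/4}}(1-u)_+\dx\le\frac{CY}{1+\mu}.
\end{equation}
We use the first bound of Lemma~\ref{lem.dual}, with $\zeta=1$ on
$(1/4,1)\times B_{3/4}$. If $\ell=1$, we take $g=(1-u)_+$ and $z=(\vp(1)-\vp(u))_+$.
Then $g\le z$, because $\vp'\ge1$ on $(0,1]$, and \eqref{delta} follows. If $m=0$ and
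$\ell>1$, we use \eqref{adm} at the level $k'=\ee^{\mu/2}$, that is,
\[
g=(1-u/k')_+\ge(1-u)_+,\qquad z=\ee^{-\mu/2}\log_+(k'/u).
\]
Where $u<k'$ we have $\log(\ell/u)=\mu/2+\log(k'/u)\ge(1+\mu/2)\,g$. Also
$\ee^{\mu/2}\ge1+\mu/2$. Thus $g$ and $z$ are both at most
$\log_+(\ell/u)/(1+\mu/2)$, and \eqref{delta} follows again.

\step{2}{The iterative inequality.} For $j\ge0$ let
\[
k_j=\tfrac12+2^{-j-1},\qquad Q_j=\big(\tfrac12-2^{-j-2},1\big)\times B_{\frac12+2^{-j-2}},
\]
\[
g_j=(k_j-u)_+\le z_j=\big(\vp(k_j)-\vp(u)\big)_+,\qquad
Y_j=\iint_{Q_j}z_j,\qquad X_j=\delta^\theta\,Y_j^{1-\theta}.
\]
Take a cutoff $\zeta_j$ equal to $1$ on $Q_{j+1}$ and supported in $\overline{Q_j}$,
with $A=C4^j$. By Lemma~\ref{lem.dual},
\[
\sup_t\int g_j\zeta_j\dx\le\min\{\delta,\,C4^jY_j\}\le C4^jX_j .
\]
Where $z_{j+1}>0$ we have $g_j\ge2^{-j-2}$. So the second bound of the lemma gives
\[
Y_{j+1}\le2^{j+2}\iint g_jz_j\,\zeta_j^2\le C\,16^j\,Y_j\,X_j^{1/(2d)},
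\qquad\mbox{whence}\qquad X_{j+1}\le C\,16^jX_j^{1+\alpha},
\]
with $\alpha=(1-\theta)/(2d)$.

\step{3}{Conclusion.} If $X_0\le C^{-1/\alpha}16^{-1/\alpha^2}$, induction gives
$X_j\le16^{-j/\alpha}X_0$. By \eqref{delta} and $Y_0\le Y$, the number $X_0$ is at
most a constant times $Y/(1+\mu)^\theta$, so this is the case under our hypothesis.
Then $\delta=0$ or $Y_j\to0$. Either way $u\ge1/2$ a.e.\ in
$(1/2,1)\times B_{1/2}$.\qed

\subsection{\large Stopping times. Proof of Theorems \ref{thm.int} and \ref{thm.zero}}

We treat both cases together. Fix $\theta\in(0,1)$ and put, for $0<r\le1$,
\[
\begin{array}{llll}
f(t)=\displaystyle\int_{B_2}u^m\dx,&N(u)=u^m,&\gamma(r)=r^s&\mbox{if }m<0,\\[3mm]
f(t)=\displaystyle\int_{B_2}\log_+\frac1u\dx,\quad&N(u)=\log_+^\theta\dfrac1u,\quad&
\gamma(r)=r\Big(1+\log\dfrac1r\Big)^\theta\quad&\mbox{if }m=0 .
\end{array}
\]
Then $N$ is nonincreasing, $\gamma\le1$, $\gamma(r)/r\to\infty$ as $r\to0$, and
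$\int_0^rN(t^s/2)\dt\le C\gamma(r)$. Let $u$ be admissible in $(a,b)\times B_2$, with
$b-a\le1$. We apply Theorem~\ref{thm.low} in the balls $B_1(x)$, $x\in B_1$, using
\eqref{hyp1} if $m<0$ and \eqref{hyp2} with $\ell=1$ if $m=0$. This gives $\ve_1>0$
such that
\begin{equation}\label{window}
\int_a^bf\dt\le\ve_1\gamma(b-a)\quad\Longrightarrow\quad
u\ge\tfrac12(b-a)^s\ \mbox{ a.e. in }\big(\tfrac{a+b}2,b\big)\times B_{3/2}.
\end{equation}

\noindent{\sc Proof of Theorem \ref{thm.int}.} We take $T=R=k=1$ and may assume that
$f$ is integrable. Let $U(t)=\inf_{B_1}u(t)$ and fix $h\in(0,1)$. Starting from
$t_0=0$, let $t_{i+1}$ be the first $t\in[t_i+h,1]$ such that
\[
\int_{t_i}^tf\ge\ve_1\gamma(t-t_i),
\]
and let $t_{i+1}=1$ if there is none. We reach $1$ in finitely many steps. For
$t_i+h<b<t_{i+1}$ we can use \eqref{window} with $a=t_i$. Therefore
\[
\max\{U(t),h^s\}\ge\tfrac12(t-t_i)^s\qquad\mbox{for a.e. }t\in(t_i,t_{i+1}),
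\]
and so $\int_{t_i}^{t_{i+1}}N(\max\{U,h^s\})\dt\le C\gamma(t_{i+1}-t_i)$. The
right-hand side is at most $C\ve_1^{-1}\int_{t_i}^{t_{i+1}}f$, except possibly on the
last interval, where it is at most $C$. We add over $i$ and let $h\to0$, to obtain
$\int_0^1N(U)\dt\le C\int_0^1f\dt+C$.\qed

\noindent{\sc Proof of Theorem \ref{thm.zero}.} (i) After scaling, $T\le1$ and the
distance from $K$ to $\partial\Omega$ is larger than $2$. In the definition of $f$ we
replace $B_2$ by $K+B_2$; then $f\in\LL^1_{\rm loc}(0,T)$. We claim that
\begin{equation}\label{zero}
\int_a^bf\dt\ge\ve_1\gamma(b-a)\qquad\mbox{whenever }b\in Z,\quad0<a<b .
\end{equation}
Otherwise the opposite strict inequality persists when $b$ is slightly increased.
Then \eqref{window} bounds $u$ from below in a neighbourhood of $\{b\}\times K$,
against $b\in Z$. Since $\gamma(r)/r\to\infty$, \eqref{zero} shows that $Z$ contains
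no Lebesgue point of $f$, so $Z$ is null. Applying \eqref{zero} to the bounded
components $(a,b)$ of $\RR\setminus Z$ we get
$\ve_1\sum\gamma(r_j)\le\int_{t_1}^{t_2}f$, which gives \eqref{gaps}.

\smallskip
(ii) Define $0<F_0\le F_1\le1$ on $\overline{B_1}$ by
\[
\vp(F_0)=\vp(1)-2+|x|^2,\qquad\vp(F_1)=\vp(1)-|x|^2 .
\]
Since $sm=s-1$ and $sF_i\le2d$, the function $\underline U=\min\{t,2-t\}^sF_0$ is a
subsolution in $(0,2)\times B_1$, while $t^s$ and $(2-t)^sF_1$ are supersolutions
that lie above it. We solve the equation in $(1/j,2-1/j)\times B_1$ with data
$\underline U$ on the parabolic boundary. A subsequence converges to a classical
solution $U$ in $(0,2)\times B_1$, and
\[
c\,\min\{t,2-t\}^s\le U\le\min\{t,2-t\}^s .
\]
On each component $(a,a+r)$ of $(0,T)\setminus Z$ we put
$u=(r/2)^s\,U(2(t-a)/r,x)$, and we put $u=0$ for $t\in Z$. This function is
continuous and bounded. The integral of $|\vp(u)|$ over $(a,a+r)\times B_1$ is at
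most $Cr^s$ if $m<0$, and at most $Cr(1+|\log r|)$ if $m=0$. Thus $\vp(u)\in\LL^1$.
The weak formulation on each component has no boundary terms, since $u$ vanishes at
both ends. As $Z$ is null, the sum of these identities says that $u$ is a weak
solution.

\smallskip
(iii) This is proved in Appendix A1.\qed

\section{\large Part II. Harnack inequalities}

To pass from Theorem~\ref{thm.int} to a Harnack inequality we must control the mean
of $\vp(u)$ over a cylinder by one value of $u$. This can be done when the value is
taken at the top of an intrinsic cylinder.

\begin{thm}\label{thm.harnack}
There is $c_0=c_0(m,d)>0$ with the following property. Let $u$ be a classical
solution in
\[
Q=[t_0-\tau,t_0]\times\overline{B_{4R}(x_0)},\qquad\tau=c_0\,u(t_0,x_0)^{1-m}R^2 .
\]
{\rm (i)} If $m<0$, $p\ge1$ and $p>d/2$, then
\begin{equation}\label{H1}
\bigg[\fint_{t_0-\tau}^{t_0}\Big(\inf_{B_R(x_0)}u(t)\Big)^m\dt\bigg]^{\frac1m}
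\ge c\,(1+\kappa)^{\frac1m}\,u(t_0,x_0),
\end{equation}
where $\kappa=u(t_0,x_0)^{-1}\big(\fint_{B_{4R}(x_0)}u^p(t_0-\tau)\dx\big)^{1/p}$.

\noindent{\rm (ii)} If $m=0$ and $0<\theta<1$, then, with
$\kappa=u(t_0,x_0)^{-1}\sup_Qu$,
\begin{equation}\label{H2}
\fint_{t_0-\tau}^{t_0}\log_+^\theta\frac{u(t_0,x_0)}{\inf_{B_R(x_0)}u(t)}\dt\le C\kappa .
\end{equation}
\end{thm}

By Chebyshev's inequality, for every $\eta\in(0,1)$ we get the usual form
\[
\inf_{B_R(x_0)}u(t)\ge\mathcal H\,u(t_0,x_0)
\]
at all times in $(t_0-\tau,t_0)$ except a proportion $\eta$. Here
$\mathcal H=c\,(\eta/(1+\kappa))^{1/|m|}$ if $m<0$, and
$\mathcal H=\exp\big(-(C\kappa/\eta)^{1/\theta}\big)$ if $m=0$.

\subsubsection*{\large Obstruction to forward and elliptic inequalities}

Let $\Lambda\ge2$, and let $U:\RR\to(0,1)$ solve $\vp(U)'=1-U$ with $U(0)=1/\Lambda$.
For each $\sigma>0$ the travelling wave
\[
u(t,x)=\Lambda\,U\big(\sigma x_1-\sigma^2\Lambda^{m-1}t\big)
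\]
is a classical solution with $u(0,0)=1$ and $u\le\Lambda$, so that
$\kappa\le\Lambda$. Since $\vp(U)'\ge1/2$ on the negative half-line,
\[
\vp(1)-\vp\Big(\inf_{B_1}u(t)\Big)\ge\frac{\sigma\Lambda^m}4
\qquad\mbox{for all }t\ge-\frac{\Lambda^{1-m}}{2\sigma}.
\]
Letting $\sigma\to\infty$ we draw three conclusions.
\begin{itemize}
\item The infimum tends to zero at every $t\ge0$. No elliptic or forward inequality
holds with a constant that depends only on $\kappa$.
\item The time integral of any power $q>1$ of the left-hand side is at least of
order $\sigma^{q-1}$. So the exponent $m$ of the mean in \eqref{H1} cannot be lowered,
and \eqref{H2} is false for $\theta>1$.
\item The integral over $(-c_0,0)$ of the left-hand side itself is at least
$\Lambda/8$. So the power of $\kappa$ in \eqref{H1} is the correct one.
\end{itemize}

\subsection{\large One value controls the past flux}

We use the function $F(x)=\frac12(1-|x|^2)^{-2}\ge\frac12$ on $B_1$. It satisfies
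$\Delta\log F\le16dF$, so
\begin{equation}\label{barrier}
\Delta\vp(F)=F^m\big(\Delta\log F+m|\nabla\log F|^2\big)\le C_*F,\qquad C_*=16d\,2^{-m}.
\end{equation}
We put $C_0=2^{-m}C_*$ and $c_0=1/(8C_0)$.

\begin{lem}\label{lem.flux}
Let $u\le M$ be a classical solution in $[0,c_0]\times\overline{B_1}$ with
$u(c_0,0)=1$. If $m<0$ we allow $M=\infty$, with $\vp(\infty)=0$. Let
$V=\vp(M)-\vp(u)$ and $A=\vp(M)-\vp(1/2)$. Then
\[
W_*:=\min_{x\in\overline{B_1}}\int_0^{c_0}V(t,x)\dt\le2c_0\,A(A+1).
\]
\end{lem}

\noindent{\sl Proof.} Let $\mathcal A=\partial_t-u^{m-1}\Delta$. Then
$\mathcal A\vp(u)=0$, and hence $\mathcal AV=\mathcal Au^m=0$. Consider
\[
S(t,x)=\int_t^{c_0}V(t',x)\rd t'+t\,(V+u^m)\ge0 .
\]
By the equation, $\Delta\int_t^{c_0}V\rd t'=u(t,x)-u(c_0,x)$. Therefore
\[
\mathcal AS=-V-u^{m-1}\big(u-u(c_0,x)\big)+V+u^m=u^{m-1}u(c_0,x)>0 .
\]
We compare $S$ with $b=\vp(u)-\vp(F)-C_0t$ on the set $\{u>F\}$. This set stays away
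from $|x|=1$ and contains the point $(c_0,0)$. On it, by \eqref{barrier},
\[
\mathcal Ab=u^{m-1}\Delta\vp(F)-C_0\le C_*F^m-C_0\le0 .
\]
At a point of its parabolic boundary either $u=F$, and then $b\le0\le S$, or $t=0$,
and then $b\le A$ and $S\ge W_*$. The maximum principle gives $W_*\,b\le AS$ on
$\{u>F\}$. At the point $(c_0,0)$ we have $b\ge\log2-\frac18\ge\frac12$ and
$S\le c_0(A+1)$.\qed

\subsection{\large Proof of Theorem \ref{thm.harnack}}

By \eqref{scale} we take $R=1$, $x_0=0$, $t_0=\tau=c_0$ and $u(c_0,0)=1$. We use
Lemma~\ref{lem.flux} with $M=\infty$ if $m<0$, and with $M=\kappa\ge1$ if $m=0$. In
the latter case $A=\log2\kappa$. In both cases the function
$W=\int_0^{c_0}V\dt\ge0$ satisfies $W(y)\le C(1+\kappa)$ at some
$y\in\overline{B_1}$.

Let $B=B_3(y)$, so that $B_2\subset B\subset B_4$. Since
$\Delta W=u(0)-u(c_0)\le u(0)$, the sum of $W$ and the Green potential of $u(0)$ is
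superharmonic in $B$. Thus
\[
\fint_BW\dx\le W(y)+\int_BG_B(y,x)\,u(0,x)\dx\le C(1+\kappa).
\]
For $m<0$ the last step is H\"older's inequality, since
$G_B(y,\cdot)\in\LL^{p'}(B)$. Now $V=u^m/|m|$ if $m<0$, and $V\ge\log_+(1/u)$ if
$m=0$. Hence Theorem~\ref{thm.int}, applied in $(0,c_0)\times B_2$, gives \eqref{H1}
and \eqref{H2}.\qed

\section{\large Part III. Existence and life span in the whole space}

Let $0\le u_0\in\LL^1_{\rm loc}(\RR^d)$. A {\sl solution of the Cauchy problem} on
$[0,T)$ is a weak solution with $u,\vp(u)\in\LL^1_{\rm loc}([0,T)\times\RR^d)$ and
\begin{equation}\label{weak}
\iint\big(u\,\partial_t\zeta+\vp(u)\Delta\zeta\big)\dx\dt+\int u_0\,\zeta(0)\dx=0
\qquad\mbox{for all }\zeta\in C_c^\infty([0,T)\times\RR^d).
\end{equation}
Nothing is required at infinity. The {\sl life span} $T^*(u_0)\in[0,\infty]$ is the
supremum of the times $T$ for which there is such a solution. It is zero if there is
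none. Below, a lower limit along an empty family is $+\infty$.

Fix a radial function $0\le\chi\in C_c^\infty(B_1)$ with integral one. For $m<0$ we
define
\[
\mathcal T=\big\{\zeta\in C_c^\infty([0,1)\times\RR^d):\ \partial_t\zeta\le0,\
\Delta\zeta\ge-\chi\big\},\qquad
J(\zeta)=\iint(-\partial_t\zeta)^{1-s}(\Delta\zeta+\chi)^s\dx\dt .
\]

\begin{thm}\label{thm.neg}
Let $m<0$ and $0\le u_0\in\LL^1_{\rm loc}(\RR^d)$. The Cauchy problem has a solution
on some time interval if and only if there is a constant $C$ such that
\begin{equation}\label{crit}
\int\eta^{1-s}(\Delta\eta+\chi)^s\dx\le C\Big(1+\int u_0\,\eta\dx\Big)
\end{equation}
for all $0\le\eta\in C_c^\infty(\RR^d)$ with $\Delta\eta\ge-\chi$. The life span is
\begin{equation}\label{span1}
T^*(u_0)=\bigg[(1-s)\liminf_{\zeta\in\mathcal T,\ J(\zeta)\to\infty}
\frac{\int u_0\,\zeta(0)\dx}{J(\zeta)}\bigg]^{1-m}.
\end{equation}
\end{thm}

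For $m=0$ and bounded data there is a formula that involves only linear equations.
The change $u_0\mapsto R^2u_0(Rx)$ preserves $T^*$, so we may assume $u_0\le1$. For
$0<\lambda\le1$ let $\psi_\lambda$ be the bounded solution of
$(\lambda-\Delta+u_0)\psi_\lambda=u_0$ in $\RR^d$, and put
\[
\mathcal M(x)=\sup_{0<\lambda\le1}\lambda\,\psi_\lambda(x),\qquad
\mathcal L=\log\frac1{\mathcal M}.
\]
Thus $\mathcal M$ is a maximal function of $u_0$, built from the resolvent of
$-\Delta+u_0$. Since $\psi_\lambda\le1$, it gives little weight to mass that sits on a
set of small capacity.

\begin{thm}\label{thm.log}
Let $m=0$, $0\le u_0\le1$ and $u_0\not\equiv0$. Then
\begin{equation}\label{span2}
T^*(u_0)=\liminf_D\ \frac{\int_DG_D(0,y)\,u_0(y)\dy}{\int_{\partial D}\mathcal L\rd\omega_D}.
\end{equation}
Here $D$ runs over the bounded domains that contain $0$, $\omega_D$ is the harmonic
measure of $D$ at $0$, and the lower limit is taken as the denominator tends to
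infinity. Equivalently, if $\Delta\Phi=u_0$, then $T^*$ is the supremum of the
$T\ge0$ for which $T\mathcal L-\Phi$ has a superharmonic majorant in $\RR^d$.
\end{thm}

As an illustration, for compactly supported data in the plane one has
$\mathcal L\sim2\log|x|$ and $\Phi\sim\frac1{2\pi}(\int u_0)\log|x|$, and we find
again the value $\frac1{4\pi}\int u_0$ of \cite{DP1}.

Theorem~\ref{thm.log} rests on the following connection with an elliptic inequality,
which gives the exact life span for $m=0$ and arbitrary data.

\begin{prop}\label{prop.ell}
Let $m\le0$ and $0\le u_0\in\LL^1_{\rm loc}(\RR^d)$. Let $T_e$ be the supremum of the
$h>0$ for which
\begin{equation}\label{ell}
f-h\,\Delta\vp(f)\le u_0\qquad\mbox{in }\mathcal D'(\RR^d)
\end{equation}
has a solution $f>0$ with $f,\vp(f)\in\LL^1_{\rm loc}$, and $T_e=0$ if there is none.
Then $sT_e\le T^*\le2^{1-m}T_e$. If $m=0$, then $T^*=T_e$.
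\end{prop}

\noindent{\bf Remark.} The proofs give, for every $T<T^*$, an admissible solution on
$[0,T)$ that satisfies $u\ge c\,t^{1/(1-m)}$ on each compact subset of
$[0,T)\times\RR^d$. It is classical for $t>0$ if $u_0$ is locally bounded. So these
results also say exactly when the initial datum alone can sustain positivity.

\subsection{\large Passing to the limit in large balls}

Our approximate solutions live in the balls $B_j$. They have smooth positive initial
data that are constant near $\partial B_j$, and they keep that constant as boundary
value. They are therefore smooth in $[0,\infty)\times\overline{B_j}$.

\begin{lem}\label{lem.comp}
Let $u_j$ be such solutions, with $u_j(0)\to u_0$ in $\LL^1_{\rm loc}(\RR^d)$. If
\begin{equation}\label{fluxbound}
\inf_j\int_0^T\!\!\int\vp(u_j)\,\chi\dx\dt>-\infty,
\end{equation}
then a subsequence converges to a solution of the Cauchy problem on $[0,T)$, which
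has the properties stated in the Remark.
\end{lem}

\noindent{\sl Proof.} The constants below do not depend on $j$.

\step{1}{Upper control.} Let $R,A\ge1$ and $j>R$. By \eqref{barrier},
$U=(A+C_*t)F(x/R)$ is a supersolution in $B_R$, and it is infinite on
$\partial B_R$. Kato's inequality gives
$\partial_t(u_j-U)_+\le\Delta(\vp(u_j)-\vp(U))_+$, where both positive parts have
compact support in $B_R$. Hence
\begin{equation}\label{upper}
\int_{B_R}\big(u_j(t)-U(t)\big)_+\dx\le\int_{B_R}\big(u_j(0)-A/2\big)_+\dx .
\end{equation}
Taking $A$ large, we see that the functions $u_j(t)$, $0\le t\le T$, are bounded and
equi-integrable in $\LL^1(B_{R/2})$.

\step{2}{The functions $\vp(u_j)$ are bounded in $\LL^1((0,T)\times B_R)$.} Let
$\chi_R\ge0$ be a radial test function with integral one, positive on
$\overline{B_R}$. Since $\chi_R-\chi$ is radial with mean zero, it equals
$\Delta\eta$ for some $\eta\in C_c^\infty(\RR^d)$. Then
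\[
\int_0^T\!\!\int\vp(u_j)(\chi_R-\chi)\dx\dt=\int\big(u_j(T)-u_j(0)\big)\eta\dx
\]
is bounded by Step 1. So \eqref{fluxbound} holds with $\chi_R$ in place of $\chi$.
The claim follows, because $\vp(u_j)\le u_j$.

\step{3}{Lower control.} For $\lambda\ge1$, comparison gives
$\lambda^{-s}u_j(\lambda t)\le u_j(t)$, as in \cite{BC}. Thus
$\widehat u_j=t^{-s}u_j$ is nonincreasing in $t$, and by the equation
\begin{equation}\label{BC}
\Delta\vp(\widehat u_j)\le s\,\widehat u_j .
\end{equation}
Hence $q_j=(\vp(1)-\vp(\widehat u_j))_+$ is nondecreasing in $t$ and satisfies
$\Delta q_j\ge-s$. For $0<T'<T$ we have $q_j(T')\le\fint_{T'}^Tq_j\dt$, which is
bounded in $\LL^1_{\rm loc}$ by Step 2. By the mean value inequality, $q_j(T')$ is
locally uniformly bounded. This means that $u_j\ge c\,t^s$ in $(0,T']\times B_R$.

\step{4}{Convergence.} For fixed $t\in(0,T)$, the functions
$\vp(\widehat u_j(t))$ are bounded in $\LL^1_{\rm loc}$. By the one-sided bound
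\eqref{BC} and Step 1, so are their Laplacians. They are therefore precompact in
$\LL^1_{\rm loc}$. Take a subsequence that converges a.e.\ in $x$ for all rational
$t$. By monotonicity in $t$, it converges a.e.\ in $(t,x)$. So $u_j\to u$ a.e., and in
$\LL^1_{\rm loc}([0,T)\times\RR^d)$ by Step 1. Locally we have
$\vp(c\,t^s)\le\vp(u_j)\le u_j$, and $\vp(c\,t^s)$ is integrable at $t=0$. Hence
$\vp(u_j)\to\vp(u)$ in the same space, and \eqref{weak} and \eqref{adm} pass to the
limit. If $u_0$ is locally bounded, so is $u$ by \eqref{upper}, and
Theorem~\ref{thm.zero}(iii) applies.\qed

\subsection{\large Negative exponents. Proof of Theorem \ref{thm.neg}}

We write $v=-\vp(u)>0$. Minimizing in $u$ we find, for $\xi,\rho\ge0$,
\begin{equation}\label{young}
u\,\xi+v\rho\ge\frac{\xi^{1-s}\rho^s}{1-s},\qquad
\mbox{with equality if }\xi=u^{m-1}\rho .
\end{equation}
Let
\[
\Gamma(T)=\sup_{\zeta\in\mathcal T}\Big[\frac{T^s}{1-s}\,J(\zeta)-\int u_0\,\zeta(0)\dx\Big].
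\]
The right-hand side of \eqref{span1} is the supremum of the $T\ge0$ with
$\Gamma(T)<\infty$. Note that $T^sJ(\zeta)$ is the value of the integral $J$ for the
function $\zeta(t/T,x)$ on $[0,T)$.

\step{1}{Necessity.} Let $T<T^*$, and let $u$ be a solution on a longer interval.
We use $\zeta(t/T,x)$ in \eqref{weak}, with $\zeta\in\mathcal T$, and apply
\eqref{young}. This gives $\Gamma(T)\le\int_0^T\!\int v\chi\dx\dt<\infty$.

\step{2}{Sufficiency.} Let $\Gamma(T)<\infty$. Let $g_j$ be the maximum of the Green
potential of $\chi$ in $B_j$. We take approximate solutions $u_j$ with boundary value
$1$ and with
\[
(1+g_j)\,\|u_j(0)-u_0\|_{\LL^1(B_j)}\le1/j .
\]
Let $\zeta$ be the smooth solution of the backward linear problem
\[
\partial_t\zeta+u_j^{m-1}(\Delta\zeta+\chi)=0\ \mbox{ in }(0,T)\times B_j,\qquad
\zeta=0\ \mbox{ for }t=T\mbox{ and on }\partial B_j .
\]
Put $\xi=-\partial_t\zeta$ and $\rho=\Delta\zeta+\chi=u_j^{1-m}\xi$. Then
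$\partial_t(u_j^{1-m}\xi)+\Delta\xi=0$, with $\xi=0$ on $\partial B_j$ and
$\xi(T)\ge0$. By the maximum principle, $\xi,\rho\ge0$. It follows that
$0\le\zeta\le g_j$.

We multiply the equation for $u_j$ by $\zeta$. Since $v_j=1/|m|$ on $\partial B_j$,
\[
\int u_j(0)\,\zeta(0)\dx=\iint\Big[u_j\,\xi+\Big(v_j-\frac1{|m|}\Big)\Delta\zeta\Big].
\]
By the case of equality in \eqref{young}, and since $-\Delta\zeta\le\chi$,
\begin{equation}\label{dual}
\iint v_j\,\chi\le\frac1{1-s}\iint\xi^{1-s}\rho^s-\int u_0\,\zeta(0)\dx+1+\frac T{|m|}.
\end{equation}
Let $h_\ve$ be smooth and convex, with $h_\ve=0$ on $[0,\ve]$, $0\le h_\ve'\le1$, and
$h_\ve'=1$ on $[2\ve,\infty)$. Then $\zeta^\ve=h_\ve(\zeta)\le\zeta$ has compact
support in $[0,T)\times B_j$, and
\[
-\partial_t\zeta^\ve=h_\ve'(\zeta)\,\xi,\qquad
\Delta\zeta^\ve+\chi\ge h_\ve'(\zeta)\,\rho .
\]
So $\zeta^\ve(Tt,x)$ belongs to $\mathcal T$, and
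\[
\frac1{1-s}\iint h_\ve'(\zeta)\,\xi^{1-s}\rho^s-\int u_0\,\zeta(0)\dx\le\Gamma(T).
\]
We let $\ve\to0$, noting that $\xi=0$ a.e.\ on $\{\zeta=0\}$. Then \eqref{dual} gives
\eqref{fluxbound}, and Lemma~\ref{lem.comp} provides a solution on $[0,T)$. This
proves \eqref{span1}.

\step{3}{The stationary condition.} By \eqref{span1}, $T^*>0$ if and only if
$J(\zeta)\le C(1+\int u_0\zeta(0))$ on $\mathcal T$ for some $C$. Let $J_0(\eta)$ be
the left-hand side of \eqref{crit}. Fix a nonincreasing $b\in C_c^\infty([0,1))$ with
$b(0)=1$. Given $\eta$, the function $\zeta=b\eta$ belongs to $\mathcal T$ and
$\Delta\zeta+\chi\ge b\,(\Delta\eta+\chi)$, so $J(\zeta)\ge cJ_0(\eta)$.

Conversely, given $\zeta\in\mathcal T$, let
$\eta=\frac12\big(\zeta(0)+\int_0^1\zeta\dt\big)$. Then $\Delta\eta\ge-\chi$ and
$\eta\le\zeta(0)\le2\eta$. By H\"older's inequality in time,
\[
J(\zeta)\le\int\zeta(0)^{1-s}\Big(\int_0^1(\Delta\zeta+\chi)\dt\Big)^s\dx\le2J_0(\eta).
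\]
Thus the two conditions are equivalent.\qed

\subsection{\large Elliptic connection. Proof of Proposition \ref{prop.ell}}

\step{1}{From a solution to the elliptic inequality.} Let $0<T<T_1<T^*$. Choose a
smooth $b$ on $[0,T_1]$ with $b(0)=1$, $b(T_1)=0$, $\int b=T$ and $b'\le-c$ for some
$c>0$. Given a solution $u$ on a longer interval, define $f_0$ by
$\vp(f_0)=\frac1T\int_0^{T_1}b\,\vp(u)\dt$. Jensen's inequality and \eqref{weak} give
\[
cTf_0\le c\int_0^{T_1}b\,u\dt\le\int_0^{T_1}(-b')\,u\dt=u_0+T\Delta\vp(f_0).
\]
So $f=cTf_0$ solves \eqref{ell} with $h=(cT)^{-m}\,T$. For $m=0$ we get
$T^*\le T_e$. In general we take $b$ linear, so that $T=T_1/2$ and $cT=1/2$, and we get
$T^*\le2^{1-m}T_e$.

\step{2}{From the elliptic inequality to a solution.} Let $f$ solve \eqref{ell}, let
$\varrho_j$ be standard mollifiers, and define $f_j$ by
$\vp(f_j)=\vp(f)*\varrho_j$. By Jensen's inequality,
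$f_j-h\Delta\vp(f_j)\le u_0*\varrho_j$. We take approximate solutions with
$u_j(0)\ge u_0*\varrho_j$ in $B_j$ and $u_j(0)=u_0*\varrho_j+1/j$ in $B_{j-1}$, and
with boundary value larger than $\max_{\overline{B_j}}f_j$.

Let $T=sh$ and $a(t)=(t/T)^s$, so that $\int_0^ta^m=h\,a(t)$. For $0\le t\le T$ put
\[
\Theta(t,x)=\int_0^t\big(\vp(u_j)-\vp(af_j)\big)\rd t' .
\]
Then $\Theta\ge0$ on the parabolic boundary, and
\[
\Delta\Theta=u_j-u_j(0)-ha\,\Delta\vp(f_j)\le u_j-af_j .
\]
Suppose that $\Theta+\ve t$ has a negative minimum for some $\ve>0$. There
$\Delta\Theta\ge0$, so $u_j\ge af_j$ and $\partial_t\Theta\ge0$. This contradicts
$\partial_t\Theta+\ve\le0$. Hence $\Theta(T)\ge0$. Since
$\int_0^T\!\int\vp(af_j)\chi$ is bounded, \eqref{fluxbound} holds, and
Lemma~\ref{lem.comp} gives $T^*\ge sh$.\qed

\subsection{\large Logarithmic diffusion. Proof of Theorem \ref{thm.log}}

By the maximum principle, $0<\psi_\lambda<1$ and $\psi_\lambda$ is nonincreasing in
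$\lambda$. Also
\begin{equation}\label{psi}
\Delta\psi_\lambda=\lambda\psi_\lambda-u_0(1-\psi_\lambda)
\end{equation}
lies in $[-1,1]$, so the $\psi_\lambda$ are uniformly Lipschitz. Thus $\mathcal L$ is
continuous and nonnegative. Let $T_\ell$ be the supremum of the $T\ge0$ for which
there is $H\in\LL^1_{\rm loc}(\RR^d)$ with
\begin{equation}\label{major}
\Delta H\le u_0,\qquad H\ge T\mathcal L .
\end{equation}
This says that $H-\Phi$ is a superharmonic majorant of $T\mathcal L-\Phi$. We first
show that $T_\ell=T_e$, and hence $T_\ell=T^*$ by Proposition~\ref{prop.ell}.

\step{1}{$T_\ell\le T_e$.} Let $H$ satisfy \eqref{major} with $T>0$, and let
$0<\ve<1$. Put
\[
\Psi=\sum_{j\ge0}c_j\,\psi_{2^{-j}},\qquad c_j=(1-2^{-\ve})\,2^{-\ve j}.
\]
Since $\sum c_j=1$, we have $0<\Psi<1$, and \eqref{psi} gives
$u_0+\Delta\Psi\ge\sum c_j2^{-j}\psi_{2^{-j}}$. By monotonicity in $\lambda$, for each
$x$ there is $j$ with $2^{-j}\psi_{2^{-j}}(x)\ge\mathcal M(x)/4$. This forces
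$2^{-j}\ge\mathcal M(x)/4$. Therefore
\[
u_0+\Delta\Psi\ge c_\ve\,\mathcal M^{1+\ve}.
\]
Let $h=T(1-\ve)/(1+\ve)$, and define $w$ by $hw=\ve\Psi-(1-\ve)H-C$. If the constant
$C$ is large enough,
\[
\ee^w\le\ee^{(1-C)/h}\mathcal M^{1+\ve}\le\ve\,c_\ve\,\mathcal M^{1+\ve}\le u_0+h\Delta w .
\]
So $f=\ee^w$ solves \eqref{ell}. We let $\ve\to0$.

\step{2}{$T_e\le T_\ell$.} Let $f=\ee^w$ solve \eqref{ell}. For $0<\lambda\le1$
consider
\[
\overline w=\log(2h\lambda)+A\psi_\lambda,\qquad A=\frac1h+\log_+\frac1{h\lambda}.
\]
By \eqref{psi} and $\ee^{A\psi_\lambda}\ge A\psi_\lambda$,
\[
\ee^{\overline w}-h\Delta\overline w\ge hA(1-\psi_\lambda)\,u_0+h\lambda\,\ee^{A\psi_\lambda}\ge u_0 .
\]
Indeed, either $hA(1-\psi_\lambda)\ge1$, or $A\psi_\lambda\ge A-1/h$ and then
$h\lambda\ee^{A\psi_\lambda}\ge1\ge u_0$. By Kato's inequality,
$y=(w-\overline w)_+$ satisfies
$h\Delta y\ge\ee^{\overline w}(\ee^y-1)\ge h\lambda y^2$. A nonnegative
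$y\in\LL^2_{\rm loc}(\RR^d)$ with $\Delta y\ge\lambda y^2$ in $\mathcal D'(\RR^d)$
vanishes identically \cite{Br}. Hence, for a.e.\ $x$ and all rational
$\lambda\in(0,1]$,
\[
w(x)\le\big(1-\psi_\lambda(x)\big)\log\lambda+C_h .
\]
Let $0<\ve<1$. If $\mathcal M(x)\le\ve/2$, we choose $\lambda$ between
$\mathcal M(x)/\ve$ and $2\mathcal M(x)/\ve$; then $\psi_\lambda(x)\le\ve$. Otherwise
we choose $\lambda=1$. In both cases $w\le-(1-\ve)\mathcal L+C$, with $C=C(h,\ve)$. So
$H=h(C-w)$ satisfies \eqref{major} with $T=(1-\ve)h$.

\step{3}{Harmonic measures.} Let $\phi=T\mathcal L-\Phi$, a continuous function. We
recall why it has a superharmonic majorant if and only if
$\sup_D\int\phi\rd\omega_D<\infty$.

If $g$ is such a majorant, we may assume $g(0)<\infty$, after replacing $g$ by its
Poisson integral in $B_1$ and adding a constant. Then
$\int\phi\rd\omega_D\le g(0)$ for every $D$. Conversely, let $g_R$ be the least
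superharmonic majorant of $\phi$ in $B_R$. This solution of the obstacle problem is
continuous in $\overline{B_R}$, equals $\phi$ on $\partial B_R$, and is harmonic in
$\{g_R>\phi\}$. So $g_R(0)$ equals either $\phi(0)$ or $\int\phi\rd\omega_D$, where
$D$ is a component of that set. If these numbers are bounded, then $g_R$ increases to
a superharmonic majorant in $\RR^d$ as $R\to\infty$.

Finally, by Green's representation formula,
\[
\int\phi\rd\omega_D=T\int\mathcal L\rd\omega_D-\int_DG_D(0,y)\,u_0(y)\dy-\Phi(0).
\]
Both integrals on the right are nonnegative. So this expression is bounded above when
$T$ is smaller than the right-hand side of \eqref{span2}, and unbounded when $T$ is
larger.\qed

\section{\large Concluding section}

\subsection{\large Panorama and open problems}

We refer to the zones of \cite[Subsection 4.1]{BV}, with $p_c=d(1-m)/2$.

\begin{itemize}
\item[(III)] {\sl $m\le0$ and $p>p_c$.} The solutions considered in \cite{BV} are
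locally bounded by \cite[Theorem 2.1]{BV}. On every compact set they are then positive
and smooth outside the times described in Theorem~\ref{thm.zero}. The Harnack
inequality takes the form of Theorem~\ref{thm.harnack}, and the same smoothing effect
bounds the supremum in \eqref{H2} by an $\LL^p$ norm at an earlier time.

\item[(IV)] {\sl $m\le0$ and $p<p_c$.} The lower bounds of Part I hold unchanged for
admissible solutions, bounded or not. They fail for general weak solutions. For $m<0$,
inequality \eqref{H1} covers the part $d/2<p<p_c$ of this zone, where there is no
smoothing effect.
\end{itemize}

Three questions are not settled here. For $m=0$ we do not know whether \eqref{int2},
\eqref{gaps} and \eqref{H2} hold at the endpoint $\theta=1$. For $m<0$ the formula for
the life span is variational, and we have no linear version of it like
\eqref{span2}; nor do we have one for unbounded data when $m=0$. Finally, solutions of
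the Cauchy problem are in general not unique, and we do not classify them.

\subsection{\large Short review of related works}

\begin{itemize}
\item The closest local results are those of \cite{DGL}, and those of Liao \cite{Li}
on continuity at vanishing points, for $m=0$. Harnack inequalities for $m<0$ under
periodic or no-flux conditions are proved in \cite{IPS}. For problems in bounded
domains see also \cite{JTXZ} and the survey \cite{BF}.

\item The iteration in Part I is De Giorgi's. Testing with a localized potential is a
known device for the porous medium equation, see Dahlberg and Kenig \cite{DaK}. In
terms of the potential of $u$, Theorem~\ref{thm.low} is a one-sided relative of the
small perturbation theorems of Savin \cite{Sa} and Wang \cite{Wa}. The passage from
\eqref{zero} to \eqref{gaps} follows Leray's argument for the singular times of the
Navier--Stokes equations \cite{Le}.

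\item The closest results to Part III are \cite{DP2,DP3}, where potentials and
approximation in large balls are already used. Necessary and sufficient conditions
obtained by convex duality go back to Baras and Pierre \cite{BP}, for semilinear
equations. The identity $T^*=T_e$ is analogous to the description of the maximal time
of the K\"ahler--Ricci flow by Tian and Zhang \cite{TZ}. The duality between
superharmonic majorants and harmonic measures is classical, see \cite{CR}.

\item Appendix A2 adapts convex integration with staircase laminates, see Faraco
\cite{Fa} and Colombo and Tione \cite{CT}.
\end{itemize}

\section*{\large Appendixes}

\subsection*{\large A1\; Bounded weak solutions are admissible}

Let $u\le M$ be a weak solution in a neighbourhood of $\overline Q$, where
$Q=(t_1,t_2)\times B$ and $B$ is a ball. We show that $u$ is a limit of classical
solutions.

Let $u^\ve$ and $w^\ve$ be the space-time mollifications of $u$ and $\vp(u)$, so that
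$\partial_tu^\ve=\Delta w^\ve$. Put $\overline u^\ve=\vp^{-1}(w^\ve)$. By Jensen's
inequality $0<\overline u^\ve\le u^\ve\le M$, and both functions tend to $u$ a.e. Let
$U_\ve$ solve \eqref{FDE} in $Q$, with initial value $u^\ve(t_1)$ and lateral values
$\overline u^\ve$. These data lie between two positive constants. So $U_\ve\le M$ is
classical for $t>t_1$, and takes its initial value in $\LL^2(B)$.

Let $P(t)$ be the Green potential in $B$ of $U_\ve(t)-u^\ve(t)$. Then $P(t_1)=0$ and
$\partial_tP=w^\ve-\vp(U_\ve)$, so
\[
\iint_Q(U_\ve-u^\ve)\big(\vp(U_\ve)-w^\ve\big)=-\frac12\int_B|\nabla P(t_2)|^2\le0 .
\]
Since $\vp'\ge M^{m-1}$ on $(0,M]$, we obtain
\[
M^{m-1}\iint_Q(U_\ve-\overline u^\ve)^2
\le\iint_Q(U_\ve-\overline u^\ve)\big(\vp(U_\ve)-w^\ve\big)
\le\iint_Q(u^\ve-\overline u^\ve)\big(\vp(M)-w^\ve\big).
\]
The last integral tends to zero, because its first factor is bounded and tends to
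zero a.e., while its second factor converges in $\LL^1$. Thus $U_\ve\to u$ in
$\LL^2(Q)$, and a.e.\ along a subsequence. Moreover,
\[
\iint_Q(t_2-t)\big(w^\ve-\vp(U_\ve)\big)=\iint_QP\longrightarrow0 .
\]
Scheff\'e's lemma, applied to $(t_2-t)(\vp(M)-\vp(U_\ve))\ge0$, now gives
$\vp(U_\ve)\to\vp(u)$ in $\LL^1_{\rm loc}(Q)$. Hence \eqref{adm} holds in $Q$. This is a
local property, so every locally bounded weak solution is admissible.

If in addition $u\ge c>0$ near $\overline Q$, then $c\le U_\ve\le M$, and the interior
estimates of \cite{LSU} show that $u$ is smooth in $Q$. This is
Theorem~\ref{thm.zero}(iii).\qed

\subsection*{\large A2\; Proof of Proposition \ref{prop.wild}}

A {\sl pair} consists of $u,w\in C^\infty(\overline Q)$ with $u>0$,
$\partial_tu=\Delta w$, and defect $D=\vp(u)-w>0$. An example is $u=1$,
$w=\vp(1)-1$. Adding $(\Delta\Theta,\partial_t\Theta)$ to $(u,w)$ preserves the linear
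equation. We claim that, given a pair, $\ve>0$ and $p<\infty$, there is a pair
$(\widetilde u,\widetilde w)$ such that
\[
\|\widetilde u-u\|_p\le\ve,\qquad\|\widetilde w-w\|_1\le3\|D\|_1,\qquad
\|\widetilde D\|_1\le\tfrac9{10}\|D\|_1,
\]
and such that $\{\widetilde u<\ve\}$ meets every ball of radius $\ve$ contained in
$Q$. We choose first $\sigma$ small, then $\lambda$ large, and then $\nu$ large. The
constants $C,c$ depend only on the given pair and on $p$.

\step{1}{Concentrating the defect in time.} Let $\beta\ge\frac1{10}$ be smooth and
$1$-periodic, with mean one, and equal to $\frac1{10}$ outside
$[0,\sigma]+\mathbb Z$. Then $\int_0^\sigma\beta\ge\frac9{10}$. Let $a$ be periodic
with $a'=1-\beta$, and take $\Theta=\lambda^{-1}a(\lambda t)D$. Up to uniform errors
$O(1/\lambda)$, the new functions are
\[
u_1=u,\qquad w_1=w+\big(1-\beta(\lambda t)\big)D,\qquad D_1=\beta(\lambda t)D .
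\]
So $(u_1,w_1)$ is a pair, with $\|w_1-w\|_1\le(2+o(1))\|D\|_1$ and
$\|D_1\|_1=(1+o(1))\|D\|_1$.

\step{2}{Removing part of it by oscillation in space.} Let $0\le\xi\le1$ be smooth
and $1$-periodic, equal to $1$ on $[0,\sigma]$, with mean at most $2\sigma$. Let $b$ be
smooth and periodic, with $|b''|\le1$ and $b''=-1$ on a third of the period. Define
$0<u_*<u_1$ by $\vp(u_*)=w_1+\frac1{10}D_1$, and take
$\Theta=\nu^{-2}b(\nu x_1)\,\xi(\lambda t)(u_1-u_*)$. Up to uniform errors
$O(1/\nu)$,
\[
\widetilde u=u_1+b''(\nu x_1)\,\xi(\lambda t)\,(u_1-u_*),\qquad\widetilde w=w_1 .
\]
Up to the same errors, $\widetilde u\ge u_*$ and $|\widetilde u-u_1|\le\xi u_1$. By
concavity, $\frac1{10}D_1\le\widetilde D\le D_1+C\xi$. So
$(\widetilde u,\widetilde w)$ is a pair, and
$\|\widetilde u-u\|_p^p\le C\sigma+o(1)$.

Where $\xi=1$ and $b''=-1$ we have $\widetilde u=u_*$ and
$\widetilde D=\frac1{10}D_1$. Therefore
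\[
\|\widetilde D\|_1\le\Big(1-\frac9{10}\cdot\frac13\cdot\frac9{10}\Big)\|D\|_1+C\sigma+o(1).
\]
Where $\beta$ is maximal and $b''=-1$ we have
$\vp(\widetilde u)=\vp(u_1)-\frac9{10}D_1\le C-c/\sigma$, so $\widetilde u<\ve$. Such
points lie in every ball of radius $\ve$ in $Q$ when $\lambda$ and $\nu$ are large.
This proves the claim.

\step{3}{The limit.} We iterate the claim with $p=j$ and $\ve=\ve_j\le2^{-j}$, and
get pairs $(u^{(j)},w^{(j)})$. By continuity, the set $\{u^{(j)}<\ve_j\}$ has measure
at least some $\eta_j>0$ in every ball of radius $2\ve_j$ contained in $Q$. We choose
the later parameters so that $\sum_{i>j}\ve_i<\ve_j\eta_j/2$.

Then $u^{(j)}\to u$ in every $\LL^p(Q)$, $p<\infty$, while $w^{(j)}\to w$ and
$\vp(u^{(j)})-w^{(j)}\to0$ in $\LL^1(Q)$. Hence $u>0$ a.e., $\vp(u)=w$, and $u$ is a
weak solution. Since $\|u-u^{(j)}\|_1<\ve_j\eta_j/2$, we have $u<2\ve_j$ on a set of
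positive measure in each of those balls. So every point of $Q$ is a vanishing
point.\qed

\end{document}
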